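\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GS}{\mathsf{GS}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\MGLx}{\mathsf{MGL}^{\circ}}
\newcommand{\MLL}{\mathsf{MLL}}
\newcommand{\Pf}{\mathsf{P_4}}
\newcommand{\gof}[1]{\llbracket #1\rrbracket}
\newcommand{\via}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\title{Proof Nets on Undirected Graphs\\ and the Complexity of Their Correctness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
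\maketitle

\begin{abstract}
Acclavio proved that the sequent calculus $\MGLx$ is sound and complete for the graphical logic $\GS$, and asked for proof nets for $\MGLx$ and for its mix-free subsystem $\MGL$. In this paper we provide both. We show that the axiom linkings of proofs in $\GS$, and in $\MGLx$, are those which avoid a topological obstruction that we call a knot. This gives a calculus for $\GS$ in which every rule is invertible, and a cubic-time sequentialization procedure.

We then prove that correctness is $\mathbf P$-complete as soon as any one connective besides $\parr$ and $\otimes$ is allowed, and that it is determined neither by alternating cycles nor by $\parr$-switchings. For $\MGL$, in contrast, we obtain a switching criterion.
\end{abstract}

\tableofcontents

\section{Introduction}

A formula built from a conjunction and a disjunction can be drawn as a graph, by joining two literals when their least common ancestor is a conjunction. The graphs obtained in this way are the cographs, that is, the graphs with no induced four-vertex path $\Pf$. The deep inference system $\GS$ of Acclavio, Horne and Stra\ss burger \cite{AHS20,AHS22} extends multiplicative linear logic ($\MLL$) with mix from cographs to all graphs. Acclavio \cite{Acc} later introduced the sequent calculi $\MGL$ and $\MGLx$, which have one connective for each prime graph. His main theorem states that a pure formula is provable in $\MGLx$ iff its graph is provable in $\GS$.

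For $\MLL$ much more than a cut-free calculus is available. A proof is represented by its \emph{linking}, which records the pairs of literals meeting in an axiom \cite{Gir}. The linkings of proofs, called \emph{proof nets}, are recognized by the switching criterion of Danos and Regnier \cite{DR,FR}, or by Retor\'e's criterion on alternating cycles \cite{Ret}. Recognizing them is $\mathbf{NL}$-complete without mix \cite{JM}, and lies in randomized $\mathbf{NC}$ and in quasi-$\mathbf{NC}$ with mix \cite{Ngu}. Tractability can be lost in extensions of $\MLL$: for pomset logic the problem is $\mathbf{coNP}$-complete \cite{NStr}.

Proof nets for $\MGL$ and $\MGLx$ are left open in \cite{Acc}.\footnote{To our recollection, an earlier version of that preprint, subtitled \emph{Multiplicative Linear Logic Beyond Cographs}, announced a topological criterion. We could not consult it. The version we cite treats the question as open.} There it is observed that acyclicity already fails for the identity on $\Pf$, and it is suggested, following \cite{NSei}, that one should single out those cycles which witness unsoundness. To our knowledge, the best bound for recognizing the linkings of proofs in $\GS$ was membership in $\mathbf{NP}$, obtained by guessing a proof \cite{AHS22}.

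\paragraph{Main contributions}
We strengthen the main theorem of \cite{Acc} to a characterization of the proofs of the two systems, and we determine its complexity.
\begin{enumerate}
\item A linking comes from a proof in $\GS$ iff it comes from a proof in $\MGLx$ iff it contains no \emph{knot} (Theorem~\ref{thm:main}). The argument uses neither the theorem of \cite{Acc} nor cut-elimination.
\item On a linked graph with $n$ vertices, a derivation or a knot can be found in time $O(n^3)$ (Theorem~\ref{thm:cubic}). The problem is $\mathbf P$-complete for every set of connectives properly containing $\{\parr,\otimes\}$ (Theorem~\ref{thm:hard}).
\item No classification of alternating cycles into sound and unsound ones gives a criterion for $\GS$, even if it may depend on the whole graph. No condition on individual $\parr$-switchings gives one either (Proposition~\ref{prop:nogo}).
\item The linkings of proofs in $\MGL$ are characterized by a switching criterion, which can be tested in polynomial time (Theorem~\ref{thm:mgl}).
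\end{enumerate}

The rules of our calculus are graph-level versions of those of \cite{Acc}, generalized so as to be stable under the deletion of links. Lemmas~\ref{lem:context} and~\ref{lem:shallow} play the roles that context reduction and splitting have in \cite{AHS22}. The use of bridges for sequentialization follows \cite{Ret,Ngu}.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} recalls the proof systems and defines proof nets. Section~\ref{sec:calculus} studies a calculus on linked graphs, which we use in Section~\ref{sec:main} to prove the main theorem. Section~\ref{sec:complexity} contains the complexity results and the two impossibility results. Section~\ref{sec:mgl} treats $\MGL$, and Section~\ref{sec:conc} discusses what remains open.

\section{From Proofs to Linked Graphs}\label{sec:prelim}

In this section we fix the terminology on graphs, recall the systems under study, and state our correctness criterion.

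\subsection{Graphs and Modules}

Graphs are finite and simple, and their vertices are labeled by literals $a,a^\perp,\dots$. We identify a set of vertices with the subgraph it induces. The \defn{dual} $G^\perp$ is the complement of $G$ with all labels negated. If $H$ is a graph on $\{1,\dots,n\}$, then $H\via{F_1,\dots,F_n}$ is the disjoint union of the graphs $F_i$, together with all edges between $F_i$ and $F_j$ for each edge $ij$ of $H$. The two graphs on two vertices give the disjoint union $\parr$ and the join $\otimes$.

\begin{definition}
A \defn{module} is a set $M$ of vertices such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. A graph with at least two vertices is \defn{prime} if its only modules are the empty set, the singletons and the whole graph. A prime graph other than $\parr$ and $\otimes$ is \defn{non-binary}.

A set of vertices is \defn{free} if it is a (possibly empty) union of connected components, and \defn{attached} otherwise.
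\end{definition}

The vertices of an attached module have a common neighbor outside it. Hence an attached module is a proper subset of a single component. We use the following standard facts \cite{Gal,HP}.
\begin{itemize}
\item[(M1)] Let $M,W$ be modules. If $M\cap W\ne\varnothing$, then $M\cup W$ is a module. If $M\not\subseteq W$, then $W\setminus M$ is a module.
\item[(M2)] A connected graph with at least two vertices can be written as $H\via{F_1,\dots,F_n}$, with $n\ge2$, all $F_i$ non-empty, and $H$ a clique or a non-binary prime graph. In the latter case this is the only such decomposition, and every proper module lies inside some $F_i$.
\item[(M3)] A non-binary prime graph is connected and contains an induced $\Pf$. Its complement is prime.
\end{itemize}

\subsection{The Systems $\MGL$, $\MGLx$ and $\GS$}

\defn{Formulas} are built from literals and a unit $\circ$ using one $n$-ary connective $\kappa_P$ for each prime graph $P$ on $n$ vertices, taken up to isomorphism. A literal is interpreted as a single vertex, $\gof\circ$ is the empty graph, and
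\[
\gof{\kappa_P\via{\phi_1,\dots,\phi_n}}=P\via{\gof{\phi_1},\dots,\gof{\phi_n}}.
\]
The graph of a sequent is the disjoint union of the graphs of its formulas. A formula is \defn{pure} if it contains a literal and each of its literal-free subformulas is $\circ$.

The system $\MGL$ \cite{Acc} consists of the rules
\[
\frac{}{\vdash a,a^\perp}\,\mathsf{ax}
\qquad
\frac{\vdash\Gamma,\phi,\psi}{\vdash\Gamma,\phi\parr\psi}\,\parr
\qquad
\frac{\vdash\Gamma,\phi\quad\vdash\Delta,\psi}{\vdash\Gamma,\Delta,\phi\otimes\psi}\,\otimes
\]
\[
\frac{\vdash\Gamma_1,\phi_1,\psi_{\sigma(1)}\quad\cdots\quad\vdash\Gamma_n,\phi_n,\psi_{\sigma(n)}}
{\vdash\Gamma_1,\dots,\Gamma_n,\kappa_P\via{\phi_1,\dots,\phi_n},\kappa_Q\via{\psi_1,\dots,\psi_n}}\,\mathsf d\text-\kappa
\]
where $\sigma$ is an isomorphism from $P$ to the complement of $Q$. The system $\MGLx$ also has the rules
\[
\frac{\vdash\Gamma\quad\vdash\Delta}{\vdash\Gamma,\Delta}\,\mathsf{mix}
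\qquad
\frac{\vdash\Gamma,\phi\quad\vdash\Delta,\kappa\via{\dots,\circ,\dots}}{\vdash\Gamma,\Delta,\kappa\via{\dots,\phi,\dots}}\,\mathsf{wd}_\otimes
\qquad
\frac{\vdash\Gamma,\chi}{\vdash\Gamma,\kappa\via{\dots,\circ,\dots}}\,\mathsf{unitor}
\]
In $\mathsf{unitor}$, the formula $\chi$ is built by connectives from the other arguments of $\kappa$, each used once, and has the same non-empty graph as the principal formula.

We use the presentation of $\GS$ from \cite{Acc}, which is shown there to prove the same graphs as that of \cite{AHS22}. A proof is a sequence of rewriting steps starting from the empty graph. Each step replaces a module according to one of the rules
\[
\begin{array}{lrcl}
\mathsf{ai}{\downarrow}:&\varnothing&\to&a\parr a^\perp\\
\mathsf s_{\parr}:&P\via{\dots,M\parr L,\dots}&\to&M\parr P\via{\dots,L,\dots}\\
\mathsf s_{\otimes}:&M\otimes P\via{\dots,L,\dots}&\to&P\via{\dots,M\otimes L,\dots}\\
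\mathsf p{\downarrow}:&(A_1\parr B_1)\otimes\dots\otimes(A_n\parr B_n)&\to&P\via{A_1,\dots,A_n}\parr P^\perp\via{B_1,\dots,B_n}.
\end{array}
\]
Here $P$ is prime, and among the graphs to which the connectives are applied only $L$ may be empty. The module created by $\mathsf{ai}{\downarrow}$ may have any neighborhood.

\subsection{Knots and Proof Nets}

\begin{definition}
A \defn{linking} of a graph $G$ is a partition $\lambda$ of its vertices into pairs with dual labels, called \defn{links}. We call $N=(G,\lambda)$ a \defn{linked graph}. Links do not count as edges: the modules and components of $N$ are those of $G$. A set $Z$ of vertices is \defn{closed} if it is a union of links. It then induces a \defn{closed subgraph} $N[Z]$.

The linking of a proof consists of the pairs created by $\mathsf{ax}$ or $\mathsf{ai}{\downarrow}$, traced down to the conclusion.
\end{definition}

\begin{definition}
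A \defn{frame} of $N$ chooses a decomposition $H\via{F_1,\dots,F_n}$ as in (M2) for each component with at least two vertices. The $F_i$ are the \defn{factors}. The \defn{skeleton} of the frame is the following multigraph.
\begin{itemize}
\item Its nodes are the factors, the isolated vertices of $N$, and one \defn{gate} of type $H$ for each decomposed component. A gate is a \defn{clique gate} if $H$ is a clique, and a \defn{prime gate} if $H$ is non-binary prime.
\item Each gate is joined to each of its factors by an edge, called a \defn{stem}. Each link gives an edge, possibly a loop, between the nodes containing its ends.
\end{itemize}
Two prime gates form a \defn{mirror} if their components can be written as $H\via{A_1,\dots,A_n}$ and $H^\perp\via{B_1,\dots,B_n}$ in such a way that, once the two gates are removed from the skeleton, $A_i$ is connected to $B_j$ iff $i=j$.
\end{definition}

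Recall that a \emph{bridge} is an edge which lies on no cycle.

\begin{definition}
A \defn{knot} is a linked graph with at least one edge, having a frame whose skeleton contains no mirror and no stem which is a bridge. A \defn{proof net} is a linked graph none of whose closed subgraphs is a knot.
\end{definition}

\begin{example}\label{ex:knot}
The following graphs have a unique linking. The graph $a\otimes a^\perp$ is a knot, since its skeleton is a triangle. In the skeleton of the identity
\[
\Pf\via{a,b,c,d}\parr\Pf\via{c^\perp,a^\perp,d^\perp,b^\perp}
\]
no stem is a bridge, but the two gates form a mirror. One more link destroys the mirror by connecting the first and the fourth factor. Thus
\[
K=\Pf\via{a\parr e,\;b,\;c,\;d\parr e^\perp}\parr\Pf\via{c^\perp,a^\perp,d^\perp,b^\perp}
\]
is a knot.
\end{example}

\section{A Calculus Operating on Linked Graphs}\label{sec:calculus}

We now define a calculus in which each premise of a rule is a closed subgraph of its conclusion.

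\begin{definition}
A \defn{splitting} of $N$ is a partition of its vertices into non-empty closed sets $X_1,\dots,X_n$, with $n\ge2$, of one of the following kinds.
\begin{itemize}
\item \defn{Insertion}: $n=2$, and one part is the disjoint union of a module $M$ and a free set $U$ of $N$. Either $M$ or $U$ may be empty.
\item \defn{Reflection}: there are disjoint free sets $A,B$, the \defn{sides}, and a graph $H$ on $\{1,\dots,n\}$ with the following property. For $i\neq j$, two vertices $x\in X_i$ and $y\in X_j$ are adjacent iff either $x,y\in A$ and $ij$ is an edge of $H$, or $x,y\in B$ and $ij$ is not an edge of $H$.
\end{itemize}
A splitting \defn{cuts} a set if the set meets at least two parts.

An \defn{axiom} is a linked graph with one link and no edge. The \defn{splitting calculus} starts from axioms, and infers $N$ from $N[X_1],\dots,N[X_n]$ whenever the $X_i$ form a splitting of $N$. A linked graph is \defn{derivable} if it is empty or has a derivation in this calculus.
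\end{definition}

\begin{remark}\label{rem:local}
Whether a partition into closed sets is a splitting depends only on the components and on the edges between distinct parts. So if a splitting does not cut an attached module $W$, it remains a splitting after any change to the edges inside $W$.
\end{remark}

\subsection{Invertibility}

\begin{lemma}[Restriction]\label{lem:restr}
If a splitting of $N$ cuts a closed set $Z$, then its non-empty traces on $Z$ form a splitting of $N[Z]$. Moreover, $N$ is derivable iff each of its non-empty closed subgraphs is an axiom or has a splitting.
\end{lemma}
\begin{proof}
The first claim holds because the trace on $Z$ of a module is a module of $N[Z]$, and the trace of a free set is free.

Let $N$ be derivable and let $Z$ be non-empty and closed. Go up the derivation as long as $Z$ lies in one premise. We stop either at a splitting which cuts $Z$, or at an axiom, which must be $N[Z]$. The converse follows by induction on the number of links.
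\end{proof}

\begin{corollary}[Invertibility]\label{cor:inv}
Closed subgraphs of a derivable linked graph are derivable. Hence, for any splitting of $N$, the linked graph $N$ is derivable iff all the parts are. In particular, deleting a link with an isolated end does not affect derivability.
\end{corollary}
\begin{proof}
The condition in Lemma~\ref{lem:restr} passes to closed subgraphs. A link with an isolated end is an axiom, and it is the union of a one-vertex module and a free set.
\end{proof}

A reflection is \defn{prime} if $H$ is a non-binary prime graph and all the sets $A_i=A\cap X_i$ and $B_i=B\cap X_i$ are non-empty. Its sides are then two components, $H\via{A_1,\dots,A_n}$ and $H^\perp\via{B_1,\dots,B_n}$, and no other component is cut.

\begin{lemma}\label{lem:normal}
A linked graph which has a splitting has an insertion or a prime reflection.
\end{lemma}
\begin{proof}
Suppose there is no insertion, and take a reflection with $n$ minimal. Then $H$ is prime, since the parts indexed by a non-trivial module of $H$ could be merged. The sets $A_i$ and $B_i$ are modules of $N$, and $X_i\setminus(A\cup B)$ is free. So if $A_i$ or $B_i$ were free, then $X_i$ and its complement would form an insertion. This excludes that $A_i$ or $B_i$ is empty. It also excludes $n=2$, in which case one of $A_1,B_1$ is free.
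\end{proof}

\subsection{Splitting at a Gate}

An insertion may occur deep inside a component. We show that such insertions can always be avoided.

\begin{lemma}[Context]\label{lem:context}
If $N$ is derivable and $W$ is an attached module of $N$, then some splitting of $N$ does not cut $W$.
\end{lemma}
\begin{proof}
By induction on the number of links. Let $C$ be the component containing $W$. Since $N$ has an edge, it is not an axiom, so it has a prime reflection or an insertion. A prime reflection does not cut $W$, by (M2). It remains to consider an insertion, with parts $X=M\cup U$ and $Y$, which cuts $W$.

Since $C$ is cut, it is disjoint from $U$. Hence $M$ meets $W$ and does not contain $C$. It follows that $M$ is attached, that $M\subsetneq C$, and that $M\cup W$ is a module.

We may assume $M\cup W\ne C$. Indeed, if $M\cup W=C$, then $M\not\subseteq W$, so $C\setminus M=W\setminus M$ is a module by (M1). The part $Y$ is the union of this module and the free set $Y\setminus C$. Exchanging $X$ and $Y$, we obtain an insertion whose module is contained in $W$.

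So $M\cup W$ is an attached module, and its outside neighbors lie in $Y$. Therefore $W_0=W\setminus M$ is an attached module of $N[Y]$. By Corollary~\ref{cor:inv} and induction, $N[Y]$ has a splitting which does not cut $W_0$. Add $X$ to the part containing $W_0$. The resulting partition of $N$ does not cut $W$, and we check that it is a splitting.

The graph of $N$ arises from that of $N[Y]$ by replacing the module $W_0$ with $M\cup W$, and adding the free set $U$. Since $W_0$ lies in one part and in one component of $N[Y]$, each set witnessing the splitting of $N[Y]$ (its module and free set, or its two sides) contains $W_0$ or is disjoint from it. Add $M$ to the witnessing set which contains $W_0$, if there is one. In the case of an insertion whose distinguished part contains $W_0$, also add $U$ to its free set. These sets witness a splitting of $N$, because each vertex of $M$ has the same neighbors in the other parts as $W_0$, and $U$ has none.
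\end{proof}

\begin{lemma}[Detachment]\label{lem:detach}
Let $D\subseteq W$ be modules of a derivable linked graph $N$. Then the linked graph $N'$ obtained by deleting all edges between $D$ and $W\setminus D$ is derivable. Consequently, deleting all edges inside a module preserves derivability.
\end{lemma}
\begin{proof}
Each closed subgraph $N'[Z]$ arises from the derivable $N[Z]$ by an operation of the same kind. By Lemma~\ref{lem:restr}, it therefore suffices to find a splitting of $N'$ when $N'\ne N$.

If $W$ is attached, use Lemma~\ref{lem:context} and Remark~\ref{rem:local}. If $W$ is free, then $D$ is attached in $N$, and $N'$ is obtained by deleting all edges leaving $D$. Take a splitting of $N$ which does not cut $D$. The same partition is a splitting of $N'$. For a reflection, remove $D$ from the sides. For an insertion with $D\subseteq M\cup U$, use $M\setminus D$ and $U\cup D$. For any other insertion, keep $M$ and $U$.

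For the last claim, detach the vertices of the module one at a time.
\end{proof}

\begin{lemma}[Splitting]\label{lem:shallow}
Let $N$ be derivable with at least one edge. The skeleton of any frame of $N$ contains one of the following:
\begin{enumerate}
\item[(a)] a clique gate all of whose stems are bridges;
\item[(b)] a prime gate one of whose stems is a bridge;
\item[(c)] a mirror.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the number of links. By Lemma~\ref{lem:detach} we may delete all edges inside the factors, which does not change the skeleton. Now apply Lemma~\ref{lem:normal}.

Suppose that $N$ has a prime reflection. By (M2), the sets $A_i$ and $B_i$ are the factors of two prime gates. Once these gates are removed, no edge of the skeleton joins two different parts. If $A_i$ is then connected to $B_i$ for every $i$, we have (c). If this fails for some $i$, the stem of $A_i$ is a bridge and we have (b).

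Suppose that $N$ has an insertion with parts $X=M\cup U$ and $Y$. If $M$ is free, the skeleton is the disjoint union of skeletons of $N[X]$ and $N[Y]$, and we apply induction to a part containing an edge. Otherwise $M$ is a proper module of a component $C$, with gate $g$. If $g$ is prime, then $M$ lies in a factor. If $g$ is a clique gate, then $C$ is a complete multipartite graph, so $M$ lies in a factor or is a union of factors. This leaves three cases.
\begin{itemize}
\item $M$ is a proper subset of a factor $F$. Then $N[Y]$ inherits a frame, with $F\setminus M$ in place of $F$. The skeleton of $N$ is obtained from that of $N[Y]$ by gluing a multigraph at the single node $F$. This preserves (a), (b) and (c), so we conclude by induction.
\item $g$ is prime and $M$ is a factor. Then the stem of $M$ is a bridge.
\item $g$ is a clique gate and $M$ is a union of factors. Then the skeleton consists of an $X$-side and a $Y$-side which share only the node $g$. Let $Z\in\{X,Y\}$. If $Z$ contains just one factor of $g$, the stem of this factor is a bridge. If it contains several, then $N[Z]$ inherits a frame whose skeleton is the $Z$-side. By induction, either this side contains one of (a)--(c) not involving $g$, and we are done, or all stems of $g$ on this side are bridges. If we are not done after considering both sides, then $g$ satisfies (a).\qedhere
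\end{itemize}
\end{proof}

\begin{lemma}\label{lem:converse}
In any frame, a stem which is a bridge gives an insertion whose module is the factor of that stem. A mirror gives a prime reflection whose sides are the components of its gates. These splittings cut no other component.
\end{lemma}
\begin{proof}
Remove a bridge joining a gate to its factor $F$, and let $X$ be the set of vertices of $N$ lying in nodes connected to $F$. This set is closed, contains no other factor of the gate, and is the union of $F$ and a free set.

For a mirror, remove the two gates, and let $X_i$ be the set of vertices lying in nodes connected to $A_i$. Add all remaining vertices to $X_1$. Each $X_i$ is closed, and is the union of $A_i$, $B_i$ and a free set.
\end{proof}

\section{Soundness and Completeness of Proof Nets with respect to $\GS$ and $\MGLx$}\label{sec:main}

In this section we relate the splitting calculus to the two proof systems. We start with the rules of $\GS$.

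\begin{lemma}\label{lem:GS}
The rules of $\GS$ preserve the derivability of linked graphs.
\end{lemma}
\begin{proof}
The link created by $\mathsf{ai}{\downarrow}$ is a module with no edge. So each closed subgraph containing it is an axiom or has an insertion, while the other closed subgraphs are unchanged. We conclude by Lemma~\ref{lem:restr}. The rule $\mathsf s_{\parr}$ is covered by Lemma~\ref{lem:detach}.

The rules $\mathsf s_\otimes$ and $\mathsf p{\downarrow}$ are instances of the following operations on a module $W$, in which we allow empty sets and an arbitrary graph $H$:
\begin{enumerate}
\item[(i)] if $W=C_1\otimes C_2$, delete edges between $C_1$ and $C_2$ so that $C_1$ remains a module;
\item[(ii)] if $W=C_1\otimes\dots\otimes C_n$ with $C_i=A_i\parr B_i$, replace $W$ by $H\via{A_1,\dots,A_n}\parr H^\perp\via{B_1,\dots,B_n}$.
\end{enumerate}
Let $N'$ arise from a derivable $N$ by one of them. Both operations restrict to closed subgraphs, so it again suffices to find a splitting of $N'$ when $N'\neq N$. Discard the empty $C_i$; at least two remain.

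If $W$ is attached, use Lemma~\ref{lem:context} and Remark~\ref{rem:local}. Otherwise $W$ is free and connected, hence a component. Choose a frame of $N$ in which $W$ has a clique gate $g$ with factors $C_i$, and apply Lemma~\ref{lem:shallow}.

If we obtain a mirror, or a bridge among the stems of another gate, then Lemma~\ref{lem:converse} gives a splitting of $N$ in which $W$ lies in one part and avoids the module or the sides. Since $W$ is still free in $N'$, this is a splitting of $N'$.

Otherwise all stems of $g$ are bridges. Removing $g$, we obtain a partition into closed sets $X_i=C_i\cup U_i$, with each $U_i$ free and disjoint from $W$. In case (i) it is an insertion of $N'$ with module $C_1$. In case (ii) it is a reflection of $N'$ with sides $\bigcup_iA_i$ and $\bigcup_iB_i$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $N=(G,\lambda)$ be a non-empty linked graph, and let $\Gamma$ be any sequent of pure formulas with $\gof\Gamma=G$. The following are equivalent:
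\begin{enumerate}
\item $N$ is a proof net;
\item $N$ is derivable in the splitting calculus;
\item $G$ has a proof in $\GS$ with linking $\lambda$;
\item $\Gamma$ has a proof in $\MGLx$ with linking $\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. A closed subgraph with an edge is not a knot, so it has a splitting by Lemma~\ref{lem:converse}. A non-empty one without edges is an axiom or has an insertion. Apply Lemma~\ref{lem:restr}.

$(2)\Rightarrow(1)$ follows from Corollary~\ref{cor:inv} and Lemma~\ref{lem:shallow}.

$(3)\Rightarrow(2)$ follows from Lemma~\ref{lem:GS}.

$(2)\Rightarrow(3)$. By induction on the number of links. If $G$ has no edge, use $\mathsf{ai}{\downarrow}$ repeatedly. Otherwise, grouping factors if necessary, take a frame whose clique gates are binary. Lemmas~\ref{lem:shallow} and~\ref{lem:converse} give a splitting, whose parts have proofs by Corollary~\ref{cor:inv} and induction. Since rules apply inside modules, the join of the parts has a proof. According to the kind of splitting, this join is
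\[
(U\parr F_1)\otimes\bigl(U'\parr P\via{\varnothing,F_2,\dots,F_n}\bigr)
\qquad\text{or}\qquad
\bigotimes_i\,(U_i\parr A_i\parr B_i),
\]
where $U,U',U_i$ are free sets of $G$. Move the non-empty ones out of the join using $\mathsf s_{\parr}$. One application of $\mathsf s_\otimes$, respectively $\mathsf p{\downarrow}$, then yields $G$.

$(4)\Rightarrow(2)$. Provable sequents have non-empty graphs. The rules $\parr$ and $\mathsf{unitor}$ do not change the graph. The rules $\mathsf{mix}$, $\otimes$ and $\mathsf{wd}_\otimes$ give insertions, and $\mathsf d\text-\kappa$ gives a reflection.

$(2)\Rightarrow(4)$. By lexicographic induction on the numbers of links, units and connectives in $\Gamma$.

Suppose that the main connective of some formula has $\circ$ as an argument. By modular decomposition, we can build from its non-unit arguments a formula with the same graph. Attach to it all but one of the unit arguments, one at a time, using $\parr$. The result $\chi$ is pure and has one unit less, so we conclude by $\mathsf{unitor}$. Otherwise, if some main connective is $\parr$, we conclude by the rule $\parr$.

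If all formulas are literals, use $\mathsf{ax}$ and $\mathsf{mix}$. In the remaining case $G$ has an edge, and the main connectives of $\Gamma$ define a frame. The splitting given by Lemmas~\ref{lem:shallow} and~\ref{lem:converse} is an instance of $\mathsf{wd}_\otimes$ or of $\mathsf d\text-\kappa$. Its premises are pure, have fewer links, and are derivable by Corollary~\ref{cor:inv}.
\end{proof}

Forgetting the linking in $(3)\Leftrightarrow(4)$ gives the main theorem of \cite{Acc}. Conversely, that equivalence follows from his theorem by giving each link its own atom. The new content lies in (1) and (2).

Proof nets identify exactly those derivations which differ in the order of their rules. Given splittings $S,T$ of $N$, let $S;T$ be the open derivation which applies $S$ and then, on each part cut by $T$, the trace of $T$. The derivations $S;T$ and $T;S$ have the same premises. Replacing one by the other inside a derivation is an \defn{interchange}.

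\begin{corollary}[Canonicity]
Two derivations in the splitting calculus have the same linked graph as conclusion iff they are related by interchanges.
\end{corollary}
\begin{proof}
Interchanges preserve the conclusion. Conversely, let two derivations of $N$ end with $S$ and $T$. By Corollary~\ref{cor:inv}, we can fix a derivation of each non-empty intersection of a part of $S$ with a part of $T$. By induction on the number of links, the two derivations are related to $S;T$ and to $T;S$ respectively, each completed by the fixed derivations.
\end{proof}

Given linkings of $G\parr A$ and $A^\perp\parr H$, identify the vertices of $A$ with those of $A^\perp$. The links then form disjoint paths and cycles. The \defn{composite} linking of $G\parr H$ pairs the two ends of each path.

\begin{corollary}[Composition]
The composite of two proof nets is a proof net.
\end{corollary}
\begin{proof}
Rename atoms so that each path and each cycle has its own. This does not affect being a proof net, so $G\parr A$ and $A^\perp\parr H$ are provable in $\GS$. By the admissibility of cut in $\GS$ \cite{AHS22}, so is $G\parr H$. After the renaming, the composite is its only linking.
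\end{proof}

\section{The Complexity of Correctness}\label{sec:complexity}

The definition of proof net refers to exponentially many subgraphs. Invertibility lets us inspect only linearly many of them.

\begin{theorem}\label{thm:cubic}
Given a non-empty linked graph with $n$ vertices, one can find in time $O(n^3)$ either a derivation of it in the splitting calculus or a closed subgraph which is a knot.
\end{theorem}
\begin{proof}
A linked graph without edges is derived by insertions. Otherwise compute a frame, and look for a bridge among the stems and for a mirror. If there is neither, we have found a knot. If there is one, split by Lemma~\ref{lem:converse} and continue with each part. There are $O(n)$ steps, so it suffices to perform each in time $O(n^2)$.

A frame is found in time $O(n^2)$ by modular decomposition \cite{MS}. Its skeleton has size $O(n)$, and its bridges are found by depth-first search.

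Let $g$ be a prime gate with $k$ factors, three of which are $A_1,A_2,A_3$, and remove $g$ from the skeleton. If $g$ forms a mirror with $h$, then $A_1,A_2,A_3$ lie in one component, and $h$ lies on every path between two of them. Thus, in any spanning tree of this component, $h$ is the unique node common to the three paths between them. So there is at most one candidate for $h$. It is found in time $O(n)$ and tested in time $O(n+k^2)$. The sum over all gates is $O(n^2)$.
\end{proof}

\subsection{Hardness}

We next show that one connective beyond $\MLL$ is enough to evaluate Boolean circuits. In the following statement, connectives are given in the input by their graphs.

\begin{theorem}\label{thm:hard}
Let $\mathcal C$ be any set of connectives containing $\parr$, $\otimes$ and at least one more. Deciding whether a formula over $\mathcal C$ with a given linking is a proof net is $\mathbf P$-complete under logarithmic space reductions. The same holds for provability in $\GS$ of graphs in which each literal occurs at most once.
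\end{theorem}
\begin{proof}
Membership in $\mathbf P$ follows from Theorems~\ref{thm:main} and~\ref{thm:cubic}.

\emph{An auxiliary problem.} A \emph{clause} is a triple $(g;h,k)$ of variables, not necessarily distinct, with \emph{head} $g$. A \emph{support} of a finite set of clauses is a non-empty set $T$ of variables such that each $g\in T$ is the head of a clause with $h,k\in T$.

The existence of a support is $\mathbf P$-hard, by reduction from the $\mathbf P$-complete problem of evaluating a monotone circuit \cite{Gol}. Take the nodes of the circuit as variables, and let $o$ be the output. A node $g=h\wedge k$ gives the clause $(g;h,k)$. A node $g=h\vee k$ gives $(g;h,h)$ and $(g;k,k)$. A true input $g$ gives $(g;o,o)$, and a false input gives no clause. If $o$ is true, the true nodes form a support. Conversely, all nodes of a support are true, by induction along the circuit. Descending from any of them we reach an input in the support, so the support contains $o$.

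\emph{The reduction.} For each clause $c$ take six new atoms $u,v,w,x,y,z$, written with the index $c$ when needed, and let
\[
A_c=\Pf\via{v,\;x,\;y,\;z\parr w},
\qquad
B_c=\Pf\via{y^\perp,\;u,\;z^\perp,\;x^\perp}.
\]
Let $R$ be a set of clauses. To each variable $g$ we associate two edgeless graphs $I_g$ and $O_g$: every clause $c=(g;h,k)$ of $R$ contributes the vertex $v_c^\perp$ to $I_g$, the vertex $u_c^\perp$ to $O_h$, and the vertex $w_c^\perp$ to $O_k$. Let $N_R$ be the disjoint union of all $A_c$, $B_c$ and $I_g\otimes O_g$, with its unique linking. A formula for it over $\{\parr,\otimes,\kappa_{\Pf}\}$ is computable in logarithmic space. We claim that $N_R$ is a proof net iff $R$ has no support.

\emph{Suppose that $R$ has no support.} We show that $N_R$ is derivable by induction on $|R|$. If $R\neq\varnothing$, the set of its heads is not a support. So there is a clause $c=(g;h,k)$ for which $I_h$ or $I_k$ is empty. Then $u^\perp$ or $w^\perp$ is isolated.
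\begin{itemize}
\item If $u^\perp$ is isolated, delete the links $u,y,z,w,x,v$ in this order. Each has an isolated end when its turn comes, namely $u^\perp,y^\perp,z,w,x^\perp,v$.
\item If $w^\perp$ is isolated, delete the link $w$. The three links $x,y,z$ and the set of all other vertices now form a reflection with four parts. Its sides are $\Pf\via{v,x,y,z}$ and $B_c=\Pf^\perp\via{u,x^\perp,y^\perp,z^\perp}$. Three parts are axioms. In the fourth, $u$ and $v$ are isolated, and we delete their links.
\end{itemize}
In both cases we are left with $N_{R\setminus\{c\}}$, and we conclude by induction and Corollary~\ref{cor:inv}.

\emph{Suppose that $R$ has a support.} Take a minimal support $T$, and choose for each $g\in T$ one clause $(g;h,k)$ with $h,k\in T$. The chosen clauses form a set $R'$, and $N_{R'}$ is a closed subgraph of $N_R$. We show that it is a knot.

Draw arcs $g\to h$ and $g\to k$ for each chosen clause. The variables reachable from any given one form a support, so this digraph on $T$ is strongly connected. Hence $I_g$ and $O_g$ are non-empty in $N_{R'}$ for all $g\in T$, and each arc lies on a simple directed cycle, possibly a loop.

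Take the frame given by the displayed expressions and by $I_g\otimes O_g$. Write $A_c,B_c,t_g$ for its gates. To the two arcs of $c=(g;h,k)$ we associate the following walks in the skeleton:
\[
I_g,\ v,\ A_c,\ x,\ x^\perp,\ B_c,\ u,\ O_h,\ t_h,\ I_h
\qquad\text{and}\qquad
I_g,\ v,\ A_c,\ \{z,w\},\ O_k,\ t_k,\ I_k.
\]
Each simple directed cycle thus gives a cycle of the skeleton. These cycles cover the stems of $u$, $v$, $\{z,w\}$, $I_g$ and $O_g$. The remaining stems lie on the three internally disjoint paths from $A_c$ to $B_c$ through the links $x,y,z$. So no stem is a bridge.

Removing the two gates of a mirror separates the factors of each of them from one another. Because of the paths through $x$ and $y$, a mirror containing one of $A_c,B_c$ must therefore contain both. But a simple directed cycle through the second arc of $c$ connects $v$ to $\{z,w\}$ avoiding both gates. So there is no mirror, and the claim is proved.

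\emph{Other connectives.} Fix a non-binary $\kappa_P\in\mathcal C$ and an induced $\Pf$ in $P$. Replace each $\kappa_{\Pf}$ by $\kappa_P$, filling the additional arguments with new atoms whose duals are added as isolated vertices. Deleting the new links gives back $N_R$, so the answer is unchanged by Corollary~\ref{cor:inv}.
\end{proof}

For $\mathcal C=\{\parr,\otimes\}$ the problem is correctness for $\MLL$ with mix, which lies in quasi-$\mathbf{NC}$ \cite{Ngu}. So the additional connective in Theorem~\ref{thm:hard} is necessary unless $\mathbf P\subseteq\text{quasi-}\mathbf{NC}$.

\subsection{Cycles and Switchings}

Our criterion inspects closed subgraphs, whereas the classical ones inspect cycles or switchings. We show, with no assumption from complexity theory, that neither of the latter suffices.

An \defn{alternating cycle} is a cycle which uses links and edges in turn. A \defn{switching} $s$ of a linked sequent $\Gamma$ chooses one argument of each $\parr$. It determines a $\parr$-free linked sequent $\Gamma_s$: each $\parr$-subformula is replaced by the chosen argument, and the other argument becomes a new formula of the sequent.

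\begin{proposition}\label{prop:nogo}\leavevmode
\begin{enumerate}
\item Some graph has two linkings with the same alternating cycles, exactly one of which is a proof net.
\item Some linked sequent $\Gamma$ is not a proof net, although every $\Gamma_s$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Add two isolated vertices labeled $e$ and $e^\perp$ to the knot $K$ of Example~\ref{ex:knot}. If they are linked to each other, $K$ is a closed subgraph. If they are linked to the vertices $e^\perp$ and $e$ of $K$, deleting these two links leaves the identity on $\Pf$, so we have a proof net.

It remains to see that no link on the atom $e$ lies on an alternating cycle. This is clear for a link with an isolated end. Consider the link on $e$ inside $K$, and write $-$ for edges and $=$ for links. An alternating walk which reaches $e$ through this link is forced to continue as
\[
e-b=b^\perp-d^\perp=d-c=c^\perp-a^\perp=a-b=\cdots
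\]
It never reaches $e^\perp$, so it does not close.

(2) Take the sequent formed by the two components of $K$. If $s$ chooses $a$ and $d$, we obtain the identity on $\Pf$ together with an axiom. If $s$ does not choose $a$, then $a$ is isolated, and we can delete the links $a,c,d,e,b$ in this order, each having an isolated end in its turn. The case in which $d$ is not chosen is symmetric.
\end{proof}

By (1), the correctness of a linking is not a function of the graph and of the set of alternating cycles, whatever decomposition of the graph is used to classify them. By (2), there is no property $\Phi$ such that $\Gamma$ is a proof net iff every $\Gamma_s$ satisfies $\Phi$. Indeed, a $\parr$-free sequent is its own only switching, so on such sequents $\Phi$ would have to be correctness itself.

\section{Proof Nets without Mix}\label{sec:mgl}

We finally show that switchings do suffice for $\MGL$. In this section sequents are unit-free and carry a linking, which all proofs are required to respect. We omit the binary instances of $\mathsf d\text-\kappa$, which are derivable from $\otimes$ and $\parr$.

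The \defn{structure} of a sequent is its syntax forest together with its links. We use the theorem of Danos and Regnier \cite{DR}: a linked sequent of $\MLL$ is provable iff, for each switching, deleting from its structure the edge from each $\parr$ to its unchosen argument leaves a tree.

\begin{definition}
A \defn{pair} $(p,q,\sigma)$ consists of two distinct nodes with non-binary connectives $\kappa_P,\kappa_Q$ and an isomorphism $\sigma$ from $P$ to the complement of $Q$. We identify it with $(q,p,\sigma^{-1})$, and we write $p_i$ for the $i$-th argument of $p$. A \defn{pairing} is a set of disjoint pairs covering all non-binary nodes.

Let $s$ be a switching and $\rho$ a set of disjoint pairs. A \defn{test} for $(s,\rho)$ is a multigraph obtained from the structure as follows.
\begin{itemize}
\item Delete the edge from each $\parr$ to its unchosen argument, and the edges from each non-binary node to all its arguments.
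\item For each $(p,q,\sigma)\in\rho$ add a new node, its \defn{hub}. Join it to $p$, to $q$ and, for each $i$, to one of $p_i$ and $q_{\sigma(i)}$.
\end{itemize}
A pairing $\pi$ \defn{fits} $s$ if all tests for $(s,\pi)$ are trees.
\end{definition}

The instances of $\mathsf d\text-\kappa$ in a proof in $\MGL$ determine a pairing of its conclusion.

\begin{lemma}\label{lem:seq}
A pairing $\pi$ of $\Gamma$ comes from a proof in $\MGL$ iff it fits every switching.
\end{lemma}
\begin{proof}
To \emph{unfold} a pair $(p,q,\sigma)$, replace its subformulas $\kappa_P\via{\phi_1,\dots,\phi_n}$ and $\kappa_Q\via{\psi_1,\dots,\psi_n}$ by new atoms $e$ and $f$, and add the formula
\[
e^\perp\otimes f^\perp\otimes(\phi_1\parr\psi_{\sigma(1)})\otimes\dots\otimes(\phi_n\parr\psi_{\sigma(n)})
\]
and the links on $e$ and $f$. If one of the two subformulas contains the other, the replacement is also made in the added formula. Unfolding all pairs gives a sequent $\Gamma^\pi$ of $\MLL$. Its switching graphs become the tests for $\pi$ when we contract the trees formed by the added connectives and links. So $\pi$ fits every switching iff $\Gamma^\pi$ is provable in $\MLL$.

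If $\pi$ comes from a proof, replace each $\mathsf d\text-\kappa$ by $n$ rules $\parr$, two axioms and $n+1$ rules $\otimes$. This gives a proof of $\Gamma^\pi$.

We prove the converse by induction on the number of connectives in $\Gamma$. If there is none, $\Gamma$ is an axiom. If a main connective is $\parr$, removing it deletes a leaf from each test, and we conclude by the rule $\parr$.

Otherwise, take the frame of $\gof{\Gamma^\pi}$ with a binary gate for each $\otimes$-formula of $\Gamma$, and a clique gate with $n+2$ factors for each added formula. Its skeleton is connected, since the tests are. By Theorem~\ref{thm:main} and Lemma~\ref{lem:shallow}, all stems of some gate $g$ are bridges.

Define $\Gamma'$ as follows. If $g$ comes from a $\otimes$-formula of $\Gamma$, replace that formula by its two arguments. If $g$ comes from a pair, unfold that pair only, and replace the added formula by its $n+2$ factors. The gate of any other pair is connected, avoiding $g$, to the atoms replacing its two nodes and to their arguments. Descending the syntax trees, we see that all the material of one formula of $\Gamma'$ lies in one component of the skeleton minus $g$. Hence $\Gamma'$ is a disjoint union of sequents, one for each factor of $g$, with no link and no pair between two of them. Joining tests of these sequents by one new node gives a test of $\Gamma$, up to the contractions above. So their tests are trees.

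In the first case we conclude by induction and the rule $\otimes$. In the second case, after removing the added connectives $\parr$, induction gives proofs of
\[
\vdash\Gamma_i,\phi_i,\psi_{\sigma(i)}\quad(1\le i\le n),
\qquad \vdash\Delta,e^\perp,
\qquad \vdash\Delta',f^\perp .
\]
Apply $\mathsf d\text-\kappa$ to the first $n$ proofs. In the proof of $\vdash\Delta,e^\perp$ the formula $e^\perp$ is never active. We can therefore substitute the proof just built for the axiom $\vdash e,e^\perp$, replacing $e$ by $\kappa_P\via{\phi_1,\dots,\phi_n}$ and $e^\perp$ by the other formulas of its conclusion. Substituting the result in the same way for $\vdash f,f^\perp$ gives a proof of $\Gamma$ with pairing $\pi$.
\end{proof}

The pairing need not be part of a proof net, because it can be recovered from any single switching.

\begin{lemma}\label{lem:rigid}
Let $\pi$ fit $s$, let $\rho\subseteq\pi$, and let $T$ be a test for $(s,\rho)$.
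\begin{enumerate}
\item Let $p\ne q$ be non-binary nodes not covered by $\rho$. Let $\tau$ be an injection, defined on at least two indices, such that $p_i$ is connected to $q_{\tau(i)}$ in $T$ for each $i$ in its domain. Then $\pi$ contains a pair $(p,q,\sigma)$ with $\sigma$ extending $\tau$.
\item If $\rho\ne\pi$, then for some $(p,q,\sigma)\in\pi\setminus\rho$ there are pairwise disjoint paths in $T$ from each $p_i$ to $q_{\sigma(i)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $p$ and $q$ lie in different pairs of $\pi$. Extend $T$ to a test for $(s,\pi)$ by joining the hub of $p$ to all arguments of $p$, and the hub of $q$ to all arguments of $q$. Two edges at the hub of $p$ then lead to nodes which are connected without using that hub. This gives a cycle, a contradiction.

So $\pi$ contains a pair $(p,q,\sigma)$. If $\sigma(i)\ne\tau(i)$, we may join its hub to both $p_i$ and $q_{\tau(i)}$, which again gives a cycle.

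(2) Contracting each $\parr$ into its chosen argument identifies the tests for $s$ with those of $\Gamma_s$. By Lemma~\ref{lem:seq}, $\Gamma_s$ has a proof with pairing $\pi$. Take a topmost $\mathsf d\text-\kappa$ whose pair is not in $\rho$. The proofs of its premises use only pairs of $\rho$. By Lemma~\ref{lem:seq} again, $T$ restricts to a tree on each premise. These disjoint trees contain the required paths.
\end{proof}

\begin{theorem}\label{thm:mgl}
For a unit-free linked sequent $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is provable in $\MGL$;
\item every switching is fitted by some pairing;
\item $\Gamma_s$ is provable in $\MGL$ for every switching $s$.
\end{enumerate}
When they hold, the pairing in (2) is unique and is the same for all switchings. The conditions are decidable in polynomial time.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:seq} gives $(1)\Rightarrow(2)$ and, applied to each $\Gamma_s$, also $(2)\Leftrightarrow(3)$.

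Assume (2). Let $\pi$ fit $s$ and $\pi'$ fit $s'$, where $s$ and $s'$ differ on at most one $\parr$. Suppose that $\rho=\pi\cap\pi'$ is not $\pi$. Lemma~\ref{lem:rigid}(2) gives a pair $(p,q,\sigma)\in\pi\setminus\rho$, of arity $n\ge4$, and $n$ disjoint paths in a test for $(s,\rho)$. Changing $s$ to $s'$ removes at most one edge, so at least $n-1$ of the paths survive. By Lemma~\ref{lem:rigid}(1), $\pi'$ pairs $p$ with $q$ by a bijection which agrees with $\sigma$ on $n-1$ indices, and hence on all of them. Thus $(p,q,\sigma)\in\rho$, a contradiction.

So $\pi\subseteq\pi'$, and $\pi=\pi'$ since both cover the same nodes. Any two switchings are related by a sequence of single changes. Hence one pairing fits them all, it is unique, and (1) follows from Lemma~\ref{lem:seq}.

To decide the conditions, fix any $s$ and start with $\rho=\varnothing$. In a test for $(s,\rho)$, look for two uncovered non-binary nodes whose arguments lie in the same multiset of components. Match their arguments accordingly, and add the resulting pair to $\rho$. Reject if there are no such nodes, or if the matching does not define a pair. Repeat until all non-binary nodes are covered. By Lemma~\ref{lem:rigid}, if some pairing $\pi$ fits $s$, this procedure ends with $\rho=\pi$. It remains to test the $\MLL$ sequent $\Gamma^\rho$, which takes polynomial time \cite{JM}.
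\end{proof}

\section{Conclusion and Future Works}\label{sec:conc}

We have characterized the linkings of proofs in $\GS$, $\MGLx$ and $\MGL$, in each case by a criterion which can be tested in polynomial time. For $\MGL$ the method of switchings survives the passage from cographs to arbitrary graphs. For $\GS$ it does not, and a single non-binary connective makes correctness $\mathbf P$-complete.

\subsection{Future Works}

\noindent\textbf{Finer complexity.}
We do not know whether the cubic bound of Theorem~\ref{thm:cubic} can be made linear in the size of the input, as it can for $\MLL$ with mix \cite{Ngu}. Nor do we know whether correctness for $\MGL$ is in $\mathbf{NL}$ when the pairing is not given.

\medskip\noindent\textbf{Classical logic.}
Combinatorial proofs for the system $\mathsf{GLK}$, which is $\MGL$ with weakening and contraction, are also proposed in \cite{Acc}. Theorem~\ref{thm:mgl} provides their linear part. However, they cannot be closed under composition, because cut is not admissible in $\mathsf{GLK}$, contrary to what is stated in that preprint. Indeed, the formula $\phi=\kappa_{\Pf}\via{a,a^\perp,a^\perp,a}$ is its own negation. One rule $\mathsf d\text-\kappa$ proves $\vdash\phi,\phi$ from four axioms, and contraction gives $\vdash\phi$. Weakening and cut then give $\vdash b$ for any atom $b$, and this sequent has no cut-free proof. A classical extension with cut has to treat such self-dual formulas differently.

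\end{document}
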